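\documentclass[pre,onecolumn,amsmath]{revtex4-2}
\usepackage{amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Boundary conditions and stationary state for any number of active particles with a recoil interaction in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ persistent random walkers on a ring that jam, exchange places or recoil on contact. The continuum description of this model has so far been available for $N=2$. For every $N$ and any nonzero recoil probability, we prove that the lattice stationary state converges to that of a continuum process in which each encounter is either a crossing or a single recoil, with explicitly renormalized probabilities. This fixes the boundary conditions on the $N$-particle telegrapher equations. For weak recoil we solve these equations by a convergent series, which contains an irreducible three-body potential whenever the recoil distribution is not uniform. When $N$ times the effective recoil probability is below a constant, we obtain the structure factor in closed form, with a proven error of order $1/N$.
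\end{abstract}

\maketitle

\section{Introduction}

A microscopic theory of active matter has to say what happens when self-propelled particles touch. Between contacts, run-and-tumble particles in one dimension obey linear telegrapher equations, so a contact interaction acts through the boundary conditions on these equations. Those conditions decide whether the particles effectively attract or repel, and are the starting point for understanding collective effects such as motility-induced phase separation \cite{CT}.

The best understood interaction is jamming. The stationary state of a jamming pair is known on the lattice \cite{SEB}, with thermal noise \cite{DDK} and for general tumbling mechanisms \cite{HGM2}. Guillin, Hahn and Michel proved convergence of the lattice pair to its continuum limit \cite{GHM}, and the same authors have solved the continuum problem for three particles \cite{HGM3}. For soft repulsion there is a systematic expansion for a pair \cite{GM}. Many-particle results include hydrodynamic equations for diffusive active lattice gases \cite{KH} and current fluctuations under weak pair forces \cite{TSL}.

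Metson, Evans and Blythe introduced a contact interaction in which the struck particle recoils by a random distance \cite{MEB1}. In \cite{MEB2} they solved the two-particle problem with jamming, exchange and recoil all present. The distributions turn out to be discontinuous at contact, and their boundary values were found by matching to the lattice solution. That work left open whether the boundary conditions follow from a general principle, and how to describe more than two particles. We know of no later solution of either problem for this model.

Our main finding is that, for any number of particles, the boundary conditions are fixed by the outcome of an encounter between two isolated particles. We define the model in Section~\ref{sec:model} and compute this outcome in Section~\ref{sec:contact}. The resulting $N$-particle equations, (\ref{bulk}) and (\ref{bc}), appear in Section~\ref{sec:ctm}, and in Section~\ref{sec:conv} we prove that they describe the limit of the lattice stationary state. In Section~\ref{sec:weak} we solve them for weak recoil, recover the pair solution of \cite{MEB2} and identify a three-body potential. In Section~\ref{sec:many} we obtain estimates that are uniform in $N$, and from them the structure factor (\ref{Sk}). The results are collected in Section~\ref{sec:summary}, and their consequences and limitations are discussed in Section~\ref{sec:disc}.

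Several of the tools are borrowed. Piecewise deterministic processes \cite{Davis} and couplings to the lattice were applied to jamming particles in \cite{HGM2,GHM}. Section~\ref{sec:many} uses Hoeffding's decomposition \cite{Hoeff} and follows the tradition of hierarchy estimates in kinetic theory \cite{Lanford,PPS,BD}. In particular, Caprino and Pulvirenti \cite{CP} derived a stationary Boltzmann equation for a one-dimensional gas at large mean free path.

\section{Model definition}
\label{sec:model}

We place $N\ge2$ indistinguishable particles on distinct sites of a ring of $L$ sites, and take the circumference as the unit of length. A particle with direction $\sigma=\pm1$ tries to hop one site in that direction at rate $L$. It reorients, $\sigma\to-\sigma$, at rate $\omega=1/\xi$, where $\xi$ is the persistence length.

We call a hop towards an occupied site an \emph{attempt}, made by a \emph{striker} on a \emph{target}. It has three possible outcomes.
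\begin{itemize}
\item With probability $u$, neither particle moves (a jam).
\item With probability $v$, the two exchange places.
\item With probability $w=1-u-v$, the striker hops and the target recoils by $\lceil Ly\rceil$ sites in the striker's direction. The length $y$ has density $\rho$ on $(0,1)$. Particles in between are unaffected, and if the landing site is occupied the attempt counts as a jam.
\end{itemize}
After any attempt the target reverses its direction with probability $r$. For $N=2$ this is the model of \cite{MEB2}, up to the discretization of $\rho$.

Throughout we assume that $w>0$ and that $\rho$ is piecewise continuous, with $R=\sup\rho<\infty$. We extend $\rho$ periodically.

\section{Solution at contact}
\label{sec:contact}

Consider two particles that face each other on adjacent sites of an infinite lattice, and switch off reorientation. Their encounter ends when one recoils or when they stand back to back. Until then, each attempt finds them either approaching (A) or following (F). The separation of a following pair is a symmetric random walk. This walk is recurrent, so a following pair is certain to make another attempt. Since each attempt is a recoil with probability $w>0$, the encounter ends after finitely many hops.

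An attempt that is not a recoil acts as follows:
\begin{center}
\begin{tabular}{c|cccc}
 & jam & jam and reversal & exchange & exchange and reversal\\ \hline
A & A & F & back to back & F\\
F & F & A & F & back to back
\end{tabular}
\end{center}
The mean numbers of attempts of each kind therefore satisfy
\begin{equation}
n_A=1+u(1-r)n_A+urn_F,\qquad n_F=(1-w)[rn_A+(1-r)n_F].
\end{equation}
The solution is $n_F=\kappa n_A$ and $n_A=1/(1-uB)$, where
\begin{equation}
\kappa=\frac{r(1-w)}{r(1-w)+w},\qquad B=1-r+r\kappa .
\end{equation}
The encounter ends in a recoil with probability $\epsilon=w(n_A+n_F)$. It ends in a recoil that leaves the target moving in the striker's direction with probability $\epsilon r_*=w[rn_A+(1-r)n_F]$. Hence
\begin{equation}
\label{renorm}
\epsilon=\frac{w(1+\kappa)}{1-uB},\qquad r_*=\frac{r}{2r+w-2rw}.
\end{equation}
By reflection symmetry, the final striker is equally likely to move in either direction. With the remaining probability $1-\epsilon$ the pair ends back to back, which for indistinguishable particles is a crossing. It will be convenient to write $\beta=1-2r_*$.

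These counts explain the contact values found in \cite{MEB2}. The limiting ratio of following to approaching probabilities on adjacent sites is $n_F/n_A=\kappa$. The step by a factor $1-uB$ between the first two sites of the approaching sector is $1/n_A$.

\section{Continuum limit}
\label{sec:ctm}

\subsection{Limiting process}

Section~\ref{sec:contact} suggests the following \emph{continuum process}. Particles move at unit speed and reorient at rate $\omega$. When two meet, they cross with probability $1-\epsilon$. Otherwise one of them, chosen at random, is the striker. The other is displaced by a length $y$ with density $\rho$ in the striker's direction, and adopts that direction with probability $r_*$.

We call a configuration admissible if no two particles with the same direction coincide. Particles that move together keep their distance, and reorientation times and landing points have continuous distributions. Admissibility is therefore preserved with probability one, and three particles never meet. Simultaneous meetings of disjoint pairs are treated independently.

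We must also check that recoils cannot accumulate. Set $\eta=1/(8NR)$, and call a recoil \emph{clear} if the target lands at least $\eta$ from every other particle. Whatever the past, a recoil is clear with probability at least $\frac12$. The same holds on the lattice for large $L$. In both settings we have the following property.
\begin{quote}
($\star$) Suppose that during some period no particle runs further than $\eta/4$ and all recoils are clear. Then a particle that has recoiled has no further encounter in that period. In particular, there are at most $N-1$ recoils.
\end{quote}
Indeed, running reduces a distance by at most $\eta/2$, and later recoils land at least $\eta$ away.

It follows that, with conditional probability at least $2^{-N}$, the next $N$ recoils take a time at least $\eta/4$. The number of recoils in a finite time thus has a geometric tail. Between recoils and reorientations, successive meetings of a given pair are a time $\frac12$ apart. The process is therefore defined for all times.

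\subsection{Boundary conditions}

Write $z=(x,\sigma)$ and $\bar z=(x,-\sigma)$. Densities are taken relative to the normalized measure $\dd z=\frac12\sum_\sigma\dd x$, and $E_i$ denotes the average over $z_i$. Free motion is described by
\begin{equation}
D=\sum_iD_i,\qquad D_i=\sigma_i\partial_{x_i}+\omega(1-\Theta_i),
\end{equation}
where $\Theta_i$ flips $\sigma_i$. The operator $\ee^{-tD}$ averages a function over free trajectories traced backwards for a time $t$.

Let $P(z_1,\dots,z_N)$ be the symmetric $N$-particle density. We write $P^{(ij)}$ for its value when $z_j$ is replaced by $\bar z_i$, taken just before these two particles meet. The relative speed is $2$, so the incoming flux is $2P^{(ij)}$. A fraction $1-\epsilon$ of it continues, and a fraction $\epsilon/2$ gives a recoil with $i$ as the striker. Away from contact we thus have
\begin{equation}
\label{bulk}
(\partial_t+D)P=\epsilon V^+P,\qquad V^+P=\sum_{i\ne j}J^+(z_i,z_j)P^{(ij)},
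\end{equation}
with $J^+(z,z')=\frac12(1-\beta\sigma\sigma')\,\rho(\sigma(x'-x))$. At every contact between oppositely moving particles, and for all states of the others, the values just after and just before the meeting obey
\begin{equation}
\label{bc}
P^{\rm out}=(1-\epsilon)P^{\rm in}.
\end{equation}
No condition is imposed where particles with the same direction coincide.

To see that these equations determine the law of the process, let $Z(s)$ be a free trajectory traced backwards from the configuration $Z$, and let $M_s$ count its meetings in $(0,s]$. Free motion preserves $\prod_i\dd z_i$, so decomposing according to the last recoil gives
\begin{equation}
\label{path}
P(Z,t)=\Big\langle(1-\epsilon)^{M_t}P(Z(t),0)+\epsilon\int_0^t(1-\epsilon)^{M_s}\,V^+P(Z(s),t-s)\,\dd s\Big\rangle .
\end{equation}
This is the integrated form of (\ref{bulk}) and (\ref{bc}), and is the sense in which we use them. On iteration, the term with $n$ recoils is at most $(\epsilon N^2Rt)^n/n!$ times the supremum of the initial density. Bounded initial data therefore give a unique bounded solution. By monotone convergence, (\ref{path}) extends to every initial density.

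The two equations can be combined as
\begin{equation}
\label{master}
(\partial_t+D)P=\epsilon VP,\qquad VP=\sum_{i\neq j}J(z_i,z_j)P^{(ij)},
\end{equation}
where $J(z,z')=J^+(z,z')-\frac12(1-\sigma\sigma')\delta(x'-x)$. We shall use the identities
\begin{equation}
\label{Jint}
\int J(z,z')\,\dd z=\int J(z,z')\,\dd z'=0,\qquad\int|J(z,z')|\,\dd z=1 .
\end{equation}

\section{Convergence of the stationary state}
\label{sec:conv}

On the lattice, three or more particles can be in contact, and Section~\ref{sec:contact} says nothing about such clusters. We first show that they break up in a time that is bounded uniformly in $L$.

\subsection{Break-up of clusters}

Divide time into blocks of length $t_b=\eta/(8N)$. Put $\ell=t_b/N^2$, and call a configuration \emph{separated} if all distances are at least $\ell$. We claim that, from any initial state, the configuration is separated at the end of one of the first $N$ blocks with probability at least $p>0$. The constant $p$ is independent of $L$ for large $L$.

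Give each particle its own Poisson clocks for hopping and reorientation. Call a block good if
\begin{enumerate}
\item[(i)] no hop clock rings more than $2t_bL$ times, and the configuration that the clocks would produce without interactions is separated at the end of the block; and
\item[(ii)] every attempt in the block is a clear recoil.
\end{enumerate}
With probability $(\omega t_b\ee^{-\omega t_b})^N$, every particle reorients exactly once in the block. Given this, the free displacements converge as $L\to\infty$ to independent uniform variables on $[-t_b,t_b]$. Two particles then end within $\ell$ of each other with limiting probability at most $\ell/t_b=N^{-2}$. Hence (i) has probability at least some $p_1>0$, whatever the state at the start of the block.

Given the clocks and the past, each attempt is a clear recoil with probability at least $w/2$. Under (i), no particle runs further than $\eta/4$ in $N$ blocks. By ($\star$), at most $N-1$ attempts can then occur as long as (ii) holds. All $N$ blocks are therefore good with probability at least $p=[p_1(w/2)^N]^N$. On this event one block contains no attempt, and it ends in a separated configuration.

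This proves the claim, and shows that the mean time to reach a separated configuration is at most $Nt_b/p$. The argument also applies to the continuum process, with meetings in place of attempts and $\epsilon$ in place of $w$.

\subsection{Uniqueness in the continuum}

We use Doeblin's theorem \cite{MT}. It states that if the transition probability over a fixed time dominates one nonzero measure, from every initial state, then the stationary law is unique and is approached exponentially fast in total variation, uniformly in the initial state.

Take a separated configuration $0\le x_1<\dots<x_N<1$. Join $x_i$ to $i/N$ by a straight path of duration between $2$ and $3$. The speeds are at most $\frac12$, and all gaps remain at least $\ell$ by convexity. By prescribing the reorientation times to within small windows, we can make every particle stay within $\ell/16$ of its path and finish with $\sigma=+1$. This event has a probability bounded below, uniformly in the starting point.

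Now let every particle reorient exactly once in a further time $\ell/8$. No meeting has occurred. The final law dominates a fixed multiple of the uniform law on the set $|x_i-i/N|\le\ell/16$, $\sigma_i=-1$. We precede this construction by the break-up stage, and adjust the duration of the straight paths so that the total time is $3$. Doeblin's condition then holds.

The continuum process thus has a unique stationary law $\pi$. It is the limit in total variation of the solution of (\ref{path}) started from $P=1$, so it has a density, and this density solves $DP=\epsilon VP$. Conversely, a bounded solution of this equation with unit integral is invariant under (\ref{path}), and so equals the density of $\pi$.

\subsection{Matching of lattice and continuum trajectories}

Let the lattice initial states converge to a configuration with distinct positions. Call a reorientation or a meeting of the continuum process an event. We couple the two processes so that the time of each event, and the configuration just after it, converge in probability. We proceed by induction, with the added hypothesis that a pair which has just crossed is back to back on the lattice.

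Use the same reorientation clocks in both processes until the next event. By the law of large numbers, the lattice trajectories deviate from straight lines by $o(1)$. Particles with the same direction are a positive distance apart in the limit, so with probability tending to one they make no attempt on each other. A reorientation almost surely does not coincide with a meeting. If the next event is a reorientation, the induction step follows.

If it is a meeting, the corresponding lattice pair comes face to face at a time that converges to the meeting time. In the limit no third particle is at that point. The encounter of Section~\ref{sec:contact} involves a finite number of hops, whose law does not depend on $L$. It therefore takes a time $o(1)$ and extends over a distance $o(1)$. With probability tending to one, no reorientation or third particle interrupts it, and the landing site of a recoil is empty. Its outcome can thus be coupled to that of the continuum meeting, by (\ref{renorm}). A recoil almost surely lands away from all other particles, and disjoint pairs that meet simultaneously are treated independently. After matching up the particles afresh, the induction hypothesis is restored.

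There are finitely many events in $[0,T]$. Hence, for any continuous symmetric function $f$, the expected time average of $f$ over $[0,T]$ converges to its continuum value. This holds for every convergent sequence of separated initial states. These states form a compact set, so the convergence is uniform over them. By Doeblin's theorem, the continuum value is within $O(1/T)$ of $\pi(f)$.

Finally, let $\pi_L$ be any stationary law of the lattice model. Then $\pi_L(f)$ is the expected time average of $f$ over $[0,T]$ in the stationary process. If we start the averaging window at the first visit to a separated configuration instead, this expectation changes by at most $2\|f\|_\infty Nt_b/(pT)$. The strong Markov property now gives $\limsup_{L\to\infty}|\pi_L(f)-\pi(f)|=O(1/T)$. Since $T$ is arbitrary,
\begin{equation}
\label{limit}
\lim_{L\to\infty}\pi_L(f)=\pi(f).
\end{equation}

\section{Solution for weak recoil}
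\label{sec:weak}

\subsection{Convergent series}

We need two estimates on free motion. First, Doeblin's theorem for one particle gives constants $K\ge2$ and $\lambda>0$, depending only on $\xi$, such that
\begin{equation}
\label{mix}
\|(\ee^{-tD_i}-E_i)f\|_\infty\le K\ee^{-\lambda t}\|f\|_\infty .
\end{equation}
Second, the time integral of the delta function in $J$ along a free trajectory is half the number of meetings of the pair. In unit time this number has mean at most $3+2\omega$. With $C_1=R+\frac32+\omega$, we therefore have
\begin{equation}
\label{flux}
\Big\|\int_0^1\ee^{-tD}[J(z_i,z_j)f]\,\dd t\Big\|_\infty\le C_1\|f\|_\infty .
\end{equation}
Here the suprema include incoming contact values.

For $Y$ of zero mean, define
\begin{equation}
\label{Dinv}
D^{-1}Y=\int_0^\infty\ee^{-tD}Y\,\dd t=\sum_{m\ge0}\ee^{-mD}\int_0^1\ee^{-tD}Y\,\dd t .
\end{equation}
By (\ref{Jint}), $Vf$ has zero mean for every $f$. By (\ref{mix}), $\ee^{-mD}$ has norm at most $\min(1,NK\ee^{-\lambda m})$ on functions of zero mean. Together with (\ref{flux}), this shows that $W=D^{-1}V$ has norm at most $C_2N^2\ln N$, where $C_2$ depends only on $\xi$ and $R$. For $\epsilon<1/(C_2N^2\ln N)$ the series
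\begin{equation}
\label{series}
P=\sum_{n\ge0}\epsilon^nW^n1
\end{equation}
converges uniformly. It is a bounded normalized solution of $DP=\epsilon VP$, and is therefore the stationary density.

\subsection{Pair contribution}

The first term is $W1=\sum_{i<j}g_{ij}$. Here $g_{ij}=g(z_i,z_j)$, and $g$ is the solution with zero mean of
\begin{equation}
\label{geq}
(D_1+D_2)g=J(z_1,z_2)+J(z_2,z_1).
\end{equation}
Let $g_0$ be its incoming contact value, and let $x=x_2-x_1\in(0,1)$. By symmetry we may write $g_{+-}=g_0+\bar q(x)$, $g_{-+}=g_0+\bar q(1-x)$ and $g_{++}=g_{--}=g_0+\bar p(x)$. With $\rho_\pm(x)=\rho(x)\pm\rho(1-x)$, Eq.~(\ref{geq}) becomes
\begin{equation}
\label{pbar}
\bar p(x)=\tfrac12[\bar q(x)+\bar q(1-x)+r_*\xi\rho_+(x)],\qquad
\bar q'=\omega(\bar q-\bar p)-(1-r_*)\rho,
\end{equation}
with $\bar q(0)=0$ and $\bar q(1)=-1$. Substitution confirms the solution
\begin{equation}
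\label{qbar}
\bar q(x)=\frac12\Big[\omega h(x)-\int_0^x[\rho_+(y)+(1-r_*)\rho_-(y)]\,\dd y\Big],
\end{equation}
where $h''=-\rho_+$ and $h(0)=h(1)=0$. The constant $g_0$ is fixed by the zero mean of $g$.

For $N=2$ we have $Wg=g_0g$, so the series is geometric and $P\propto1+\epsilon(g-g_0)$. This solves the stationary equation for every $\epsilon$. Multiplying $1+\epsilon\bar p$ and $1+\epsilon\bar q$ by $1-uB$ gives the bulk distributions $A_p+u_p(x)$ and $A_q+u_q(x)$ of \cite{MEB2}. The matching constants $A_p$ and $A_q$ of that work thus follow from (\ref{bc}).

\subsection{Three-body potential}

Applying $W$ a second time gives
\begin{equation}
W^21=g_0\sum_{\rm pairs}g_{ij}+\sum_{\text{disjoint pairs}}g_{ij}g_{lm}+\sum_{\rm triples}g_3(z_i,z_j,z_l).
\end{equation}
The function $g_3$ is the solution with zero mean of
\begin{equation}
(D_1+D_2+D_3)g_3=\sum_{(i,j,l)}J(z_i,z_j)[g(z_i,z_l)+g(\bar z_i,z_l)],
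\end{equation}
where the sum is over permutations of $(1,2,3)$. Taking the logarithm of (\ref{series}), we find
\begin{equation}
\label{logP}
\ln P=\sum_{\rm pairs}\big[\epsilon g+\epsilon^2(g_0g-\tfrac12g^2)\big]+\epsilon^2\sum_{\rm triples}\psi+O(\epsilon^3),
\end{equation}
with $\psi=g_3-g_{12}g_{13}-g_{12}g_{23}-g_{13}g_{23}$.

To decide whether $\psi$ reduces to pair terms, we use (\ref{geq}) and the product rule
\begin{equation}
D_i(ff')=f\,D_if'+f'D_if-\omega[(1-\Theta_i)f][(1-\Theta_i)f'].
\end{equation}
The delta functions cancel, leaving
\begin{equation}
\label{psi}
D\psi=\sum_{(i,j,l)}J^+(z_i,z_j)[g(\bar z_i,z_l)-g(z_j,z_l)]
+\omega\sum_{i=1}^3[(1-\Theta_i)g_{ij}][(1-\Theta_i)g_{il}] .
\end{equation}
In the last sum, $j$ and $l$ are the two indices other than $i$.

Set $\sigma_1=+1$ and $\sigma_3=-1$, fix a generic $z_2$, and let $x_3-x_1$ increase through zero. Then $g_{13}$ jumps by $1$, while $g$ has no jump between particles with the same direction. The terms of (\ref{psi}) behave as follows.
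\begin{itemize}
\item In the last sum, the terms $i=1$ and $i=3$ have opposite jumps, and the term $i=2$ has none.
\item In the first sum, the terms with $l=2$ vanish at contact, and those with $j=2$ have no jump.
\item The terms with $i=2$ jump by $-J^+(z_2,z_1)-J^+(z_2,\bar z_1)=-\rho(\sigma_2(x_1-x_2))$.
\end{itemize}
If $\psi$ were a sum of pair functions, so would be $D\psi$. The difference between $D\psi$ at two values of $z_2$ would then be a function of $z_1$ plus a function of $z_3$. Such a function cannot jump across the diagonal $x_1=x_3$, so $\rho$ would have to be constant.

For every nonuniform $\rho$ we conclude that $(1-E_1)(1-E_2)(1-E_3)\psi\ne0$. By (\ref{logP}), for $N\ge3$ and small $\epsilon>0$ the stationary density is not a product of pair functions, even if these are allowed to depend on $N$ and on the directions.

\section{Solution for many particles}
\label{sec:many}

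We now put $\gamma=\epsilon N$ and take it to be small but independent of $N$. On the lattice this corresponds to $w$ of order $1/N$ at fixed $v>0$. The regime lies outside the range established for (\ref{series}), and all orders in $\gamma$ contribute. In this section $N\ge3$, and constants depend only on $\xi$ and $R$.

\subsection{Hierarchy of correlations}

Let $F_n$ be the $n$-particle marginal of $P$. When we average (\ref{master}) over $z_{n+1},\dots,z_N$, the terms with $j>n$ vanish by (\ref{Jint}). We obtain
\begin{equation}
\label{hier}
(\partial_t+D)F_n=\epsilon\sum_{i\ne j}J(z_i,z_j)F_n^{(ij)}
+\epsilon(N-n)\sum_j\int J(z,z_j)F_{n+1}(Z_j,z,\bar z)\,\dd z,
\end{equation}
where $i,j\le n$ and $Z_j$ is the list $z_1,\dots,z_n$ without $z_j$. In Appendix~\ref{sec:app} we prove that, for small $\gamma$, the stationary marginals obey
\begin{equation}
\label{apriori}
\|F_n\|_\infty\le\Lambda^n\qquad(n\le N)
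\end{equation}
with a constant $\Lambda$.

Define the correlations $H_n=\prod_{i\le n}(1-E_i)F_n$. They are centered, meaning that the average over any one argument vanishes. The marginal $F_n$ is the sum of the $H_m$ over all subsets of its arguments. We have $H_0=1$, and also $H_1=0$ because the unique stationary state is invariant under translation and reflection.

Applying $\prod_i(1-E_i)$ to the stationary form of (\ref{hier}) gives
\begin{equation}
\label{Hhier}
DH_n=\epsilon(N-n)\sum_j\int J(z,z_j)U(Z_j;z)\,\dd z
+\epsilon\sum_{i\ne j}(1-E_i)(1-E_j)J(z_i,z_j)U(Z_{ij};z_i).
\end{equation}
Here $Z_{ij}$ omits both $z_i$ and $z_j$, and for a list $Z$ of $m$ particles
\begin{equation}
U(Z;z)=H_{m+2}(Z,z,\bar z)+H_{m+1}(Z,z)+H_{m+1}(Z,\bar z)+H_m(Z).
\end{equation}
The last term of $U$ drops out of the first sum in (\ref{Hhier}), again by (\ref{Jint}).

\subsection{Size of the correlations}

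The first sum in (\ref{Hhier}) has $n$ terms, so we need a norm in which $D^{-1}$ is of order $1/n$. For a centered function of $n$ particles, let
\begin{equation}
\|X\|_*=\sup_{t_1,\dots,t_n\ge0}\ee^{\lambda\sum_it_i}\Big\|\prod_i\ee^{-t_iD_i}X\Big\|_\infty .
\end{equation}
From (\ref{mix}) and the definition,
\begin{equation}
\label{norms}
\|X\|_\infty\le\|X\|_*\le K^n\|X\|_\infty,\qquad\|\ee^{-tD}X\|_*\le\ee^{-n\lambda t}\|X\|_* .
\end{equation}
Suprema are now essential suprema. They still bound contact values, since by (\ref{path}) these are limits, boundedly and in $L^1$, of values at positive separation. Propagators acting on the other particles commute with this limit.

Put $\nu_n=\|H_n\|_*$, with $\nu_0=1$ and $\nu_1=\nu_{N+1}=0$. Each integral in the first sum of (\ref{Hhier}) is centered, and has norm at most $K(\nu_{n+1}+2\nu_n)$. To see this, set the times of the colliding variables to zero, keep those of $Z_j$, and use (\ref{Jint}) and (\ref{mix}) for $z_j$. By (\ref{norms}), $D^{-1}$ supplies a factor $1/(n\lambda)$, which cancels the number of terms.

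For the second sum we use (\ref{Dinv}), (\ref{flux}) and (\ref{norms}). Its contribution to $\nu_n$ is at most
\begin{equation}
\epsilon\,\frac{4C_1n^2K^n}{1-\ee^{-\lambda}}(\nu_n+2\nu_{n-1}+\nu_{n-2})\le\epsilon A^n(\nu_n+\nu_{n-1}+\nu_{n-2})
\end{equation}
for a constant $A\ge1$. If $\mu=2K\gamma/\lambda\le\frac12$, the two bounds give $\nu_n\le\mu\nu_{n+1}+2\epsilon A^n(\nu_n+\nu_{n-1}+\nu_{n-2})$ for $n\ge2$. Iterating up to $N$,
\begin{equation}
\label{iter}
\nu_n\le2\epsilon\sum_{m=n}^N\mu^{m-n}A^m(\nu_m+\nu_{m-1}+\nu_{m-2}).
\end{equation}

By (\ref{apriori}), $\nu_m\le A_1^m$ with $A_1=2K\Lambda$. Take $\gamma$ so small that $\mu A^2A_1\le\frac12$. Then (\ref{iter}) gives $\nu_n\le12\epsilon(AA_1)^n$ for all $n\ge1$. We insert this improved bound back into (\ref{iter}) at $n=3$, where $\nu_0$ does not appear, and conclude that
\begin{equation}
\label{sizes}
\nu_2=O(\epsilon),\qquad\nu_3=O(\epsilon^2)
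\end{equation}
uniformly in $N$.

\subsection{Structure factor}

With (\ref{sizes}), the $n=2$ member of (\ref{Hhier}) reads $H_2=\epsilon g+\gamma D^{-1}\mathcal{C}H_2+O(\epsilon^2)$, where
\begin{equation}
\mathcal{C}X=\sum_{j=1}^2\int J(z,z_j)[X(Z_j,z)+X(Z_j,\bar z)]\,\dd z .
\end{equation}
The operator $\gamma D^{-1}\mathcal C$ has norm at most $\mu\le\frac12$. Hence $H_2=\epsilon G+O(\epsilon^2)$, where $G$ is the unique bounded centered solution of
\begin{equation}
\label{Geq}
(D-\gamma\mathcal C)G=J(z_1,z_2)+J(z_2,z_1).
\end{equation}

This equation is diagonal in the wavenumber $k\in2\pi\mathbb Z$. For $k\ne0$ define
\begin{equation}
c_k+\ii s_k=\int_0^1\rho(y)\ee^{\ii ky}\,\dd y,\qquad a_k=\gamma(1-c_k),\qquad b_k=k-\gamma\beta s_k .
\end{equation}
The operator $D-\gamma\mathcal C$ is a sum of one-particle operators, each of which acts as
\begin{equation}
\ee^{\ii kx}\mapsto(a_k+\ii b_k\sigma)\ee^{\ii kx},\qquad\sigma\ee^{\ii kx}\mapsto(\ii k+2\omega\sigma)\ee^{\ii kx}.
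\end{equation}
By exchange and reflection symmetry, the coefficient of $\ee^{\ii k(x_1-x_2)}$ in $G$ has the form $X_k+\ii Y_k(\sigma_1-\sigma_2)+T_k\sigma_1\sigma_2$. The corresponding coefficient on the right-hand side of (\ref{Geq}) is $c_k-1+\frac{\ii}{2}(1+\beta)s_k(\sigma_1-\sigma_2)+(1-\beta c_k)\sigma_1\sigma_2$. Comparing the two sides gives
\begin{equation}
\label{system}
\begin{aligned}
2a_kX_k-2kY_k&=c_k-1,\\
b_kX_k+(2\omega+a_k)Y_k-kT_k&=\tfrac12(1+\beta)s_k,\\
2b_kY_k+4\omega T_k&=1-\beta c_k .
\end{aligned}
\end{equation}
Eliminating $Y_k$ and $T_k$, we find
\begin{equation}
\label{elim}
2(2\omega+a_k)\Delta_k(1+\gamma X_k)=a_k\Delta_k+\Gamma_k,
\end{equation}
in which
\begin{align}
\Delta_k&=k^2+\gamma[2\omega(1-c_k)-\beta ks_k],\\
\Gamma_k&=4\omega k^2+\gamma[4\omega^2(1-c_k)+2\omega(1-\beta)ks_k+k^2(1-\beta c_k)].\label{Gamma}
\end{align}
Note that $\Delta_k>0$ whenever $\gamma<2\pi$.

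The structure factor $S_N(k)=N^{-1}\langle|\sum_j\ee^{\ii kx_j}|^2\rangle$ equals $1+(N-1)[\epsilon X_k+O(\epsilon^2)]$. Therefore, uniformly in $k\neq0$,
\begin{equation}
\label{Sk}
S_N(k)=\frac{a_k\Delta_k+\Gamma_k}{2(2\omega+a_k)\Delta_k}+O\Big(\frac1N\Big).
\end{equation}

\section{Summary of results}
\label{sec:summary}

For $w>0$ and any bounded, piecewise continuous recoil density $\rho$, we have established the following.
\begin{enumerate}
\item For every $N\ge2$ and every persistence length, the lattice stationary state converges weakly as $L\to\infty$ to the unique stationary law of the continuum process. Its density obeys the telegrapher equations (\ref{bulk}) with the boundary condition (\ref{bc}). The parameters $u$, $v$, $w$ and $r$ enter only through $\epsilon$ and $r_*$, given by (\ref{renorm}).

\item For $\epsilon<1/(C_2N^2\ln N)$, this density is the uniformly convergent series (\ref{series}). For $N\ge3$, its logarithm (\ref{logP}) contains an irreducible three-body term at order $\epsilon^2$ whenever $\rho$ is not uniform.

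\item There is a constant $\gamma_0>0$, depending only on $\xi$ and $\sup\rho$, such that the following holds for all $N\ge3$ and $\epsilon N\le\gamma_0$. The pair marginal is $1+\epsilon G+O(\epsilon^2)$, with $G$ given by (\ref{Geq}). The triple correlation is $O(\epsilon^2)$, and the structure factor is given by (\ref{Sk}).
\end{enumerate}

\section{Discussion}
\label{sec:disc}

We have found that the boundary conditions sought in \cite{MEB2} follow from flux balance, provided that one balances complete encounters rather than single attempts. The recurrence of the random walk of a following pair is essential here, because it turns a long sequence of attempts into one instantaneous event. It also changes the parameters substantially. For instance, when $w\ll r$ we have $r_*\approx\frac12$, so even rare reversals randomize the direction of a recoiling particle.

The three-body term in (\ref{logP}) shows that a pair potential cannot describe this model exactly, in line with what has been found for active Brownian particles \cite{TW}. Equation~(\ref{Sk}) addresses the question raised in \cite{MEB1} of how persistence, recoil length and particle number combine. Its denominator first vanishes at
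\begin{equation}
\gamma_c=\min_k\frac{k^2}{\beta ks_k-2\omega(1-c_k)},
\end{equation}
where the minimum is over those $k$ for which the denominator is positive, if there are any. For recoils much shorter than the wavelength, positivity reduces to $\beta\xi\langle y\rangle>\langle y^2\rangle$. For $r_*=\frac12$ there is no such $k$, although an isolated pair can then be strongly attractive.

We have proved (\ref{Sk}) only for $\gamma\le\gamma_0$, but we can show that a weakly correlated state is impossible at $\gamma_c$. The bracket in (\ref{Gamma}) is half the mean of $|2\omega(\ee^{\ii ky}-1)+\ii k(\chi\ee^{\ii ky}+1)|^2$, where $\chi=\pm1$ is an independent sign with mean $-\beta$. Hence $\Gamma_k>0$. If $H_2=O(1/N)$ and $H_3=o(1/N)$ held at $\gamma_c$, the Fourier coefficients of $H_2/\epsilon$ would have a limit point solving (\ref{system}). This contradicts (\ref{elim}) when $\Delta_k=0$. It is natural to expect clustering beyond $\gamma_c$, but we have not proved it, and the homogeneous state might be lost earlier.

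Several other questions remain. We have no rate of convergence in (\ref{limit}), and have not resolved for $N>2$ the layers of width $L^{-1/2}$ described in \cite{MEB2}. Recoil distributions with atoms in the bulk are not covered, and neither is the case $w=0$, in which particles can stay jammed for a macroscopic time. For strong recoil and $N\ge3$, the equations derived here determine the stationary state, but we do not have it in closed form.

\appendix

\section{Uniform bound on the marginals}
\label{sec:app}

Here we prove (\ref{apriori}). Let $t_0=\xi\ln4$. Over this time, the free one-particle propagator puts weight $\frac14$ on the trajectory with no reorientation. The remainder has a density bounded by a constant $C_0\ge1$. Indeed, given $n\ge1$ reorientations, the fraction of time spent in one direction has a beta density bounded by $n$.

Set $\Lambda=4C_0$, and suppose that a bounded solution of (\ref{master}) satisfies $\|F_n\|_\infty\le\Lambda^n$ for all $n$ at time $0$. We show that the same holds at time $t_0$. For $m+l\le N$ and $0\le s\le t_0$, define
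\begin{equation}
Q_{m,l}(s)=\Big\|\prod_{i=m+1}^{m+l}\ee^{-(t_0-s)D_i}F_{m+l}(s)\Big\|_\infty .
\end{equation}
We call the last $l$ variables smoothed. Averaging over a variable produces a lower marginal, so
\begin{equation}
Q_{m,l}(0)\le\Lambda^m(\tfrac14\Lambda+C_0)^l=\Lambda^m(\Lambda/2)^l .
\end{equation}

In (\ref{hier}) we discard the negative delta-function terms and use $J^+\le R$. We then apply the smoothing and integrate along the free motion of the first $m$ variables, which does not increase the supremum. Each choice of target and striker adds to $Q_{m,l}(s)$ at most $\epsilon R\int_0^sQ_{m',l'}\,\dd s'$. The indices $(m',l')$ are obtained by taking the supremum over the two colliding variables, and are as follows:
\begin{center}
\begin{tabular}{l|ccc}
 & striker unsmoothed & striker smoothed & striker among the other $N-m-l$\\ \hline
target unsmoothed & $(m,l)$ & $(m+1,l-1)$ & $(m+1,l)$\\
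target smoothed & $(m+1,l-1)$ & $(m+2,l-2)$ & $(m+2,l-1)$
\end{tabular}
\end{center}
This is a finite system of linear integral inequalities with nonnegative coefficients, so its solution lies below any supersolution.

Try $Q_{m,l}=\alpha^m\zeta^l$ with $1\le\zeta\le\alpha$. Relative to $Q_{m,l}$, the entries in the first row are at most $\alpha$, and those in the second are at most $\alpha^2/\zeta$. Each target has fewer than $N$ possible strikers. We therefore have a supersolution if
\begin{equation}
\dot\alpha=\dot\zeta=\gamma R\alpha^2,\qquad\alpha(0)=\Lambda,\qquad\zeta(0)=\Lambda/2 .
\end{equation}
For $\gamma R\Lambda t_0\le\frac13$ this gives $\alpha(t_0)\le\frac32\Lambda$, and so $\zeta(t_0)\le\Lambda$. Thus $\|F_n(t_0)\|_\infty=Q_{0,n}(t_0)\le\Lambda^n$.

Starting from $P=1$, the bound holds at every multiple of $t_0$. It passes to the stationary state by the convergence in total variation proved in Section~\ref{sec:conv}.

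\begin{thebibliography}{99}
\bibitem{CT} M. E. Cates and J. Tailleur, Annu. Rev. Condens. Matter Phys. \textbf{6}, 219 (2015).
\bibitem{SEB} A. B. Slowman, M. R. Evans and R. A. Blythe, Phys. Rev. Lett. \textbf{116}, 218101 (2016).
\bibitem{DDK} A. Das, A. Dhar and A. Kundu, J. Phys. A \textbf{53}, 345003 (2020).
\bibitem{HGM2} L. Hahn, A. Guillin and M. Michel, J. Phys. A \textbf{58}, 155001 (2025).
\bibitem{GHM} A. Guillin, L. Hahn and M. Michel, J. Stat. Phys. \textbf{192}, 123 (2025).
\bibitem{HGM3} L. Hahn, A. Guillin and M. Michel, arXiv:2509.08945.
\bibitem{GM} R. Garcia-Millan \textit{et al.}, arXiv:2605.01421 and arXiv:2605.01422.
\bibitem{KH} M. Kourbane-Houssene, C. Erignoux, T. Bodineau and J. Tailleur, Phys. Rev. Lett. \textbf{120}, 268003 (2018).
\bibitem{TSL} L. Touzo, G. Schehr and P. Le Doussal, arXiv:2611.03187.
\bibitem{MEB1} M. J. Metson, M. R. Evans and R. A. Blythe, EPL \textbf{141}, 41001 (2023).
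\bibitem{MEB2} M. J. Metson, M. R. Evans and R. A. Blythe, Phys. Rev. E \textbf{107}, 044134 (2023); arXiv:2207.01321.
\bibitem{Davis} M. H. A. Davis, \textit{Markov Models and Optimization} (Chapman and Hall, London, 1993).
\bibitem{Hoeff} W. Hoeffding, Ann. Math. Stat. \textbf{19}, 293 (1948).
\bibitem{Lanford} O. E. Lanford, in \textit{Dynamical Systems, Theory and Applications}, Lecture Notes in Physics Vol. 38 (Springer, Berlin, 1975), p. 1.
\bibitem{PPS} T. Paul, M. Pulvirenti and S. Simonella, Arch. Ration. Mech. Anal. \textbf{231}, 285 (2019).
\bibitem{BD} A. Bernou and M. Duerinckx, arXiv:2405.19306.
\bibitem{CP} S. Caprino and M. Pulvirenti, Commun. Math. Phys. \textbf{177}, 63 (1996).
\bibitem{MT} S. P. Meyn and R. L. Tweedie, \textit{Markov Chains and Stochastic Stability} (Springer, London, 1993), Chap. 16.
\bibitem{TW} F. Turci and N. B. Wilding, Phys. Rev. Lett. \textbf{126}, 038002 (2021).
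\end{thebibliography}

\end{document}
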